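\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\Large\bf CPT and Spin-Statistics Theorems\\[2mm]
below the Scale of Nonlocality\\[2mm]
in Noncommutative Quantum Field Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove CPT and spin-statistics theorems for noncommutative Wightman functions without assuming local commutativity. The fields may have any spin, and time-space noncommutativity is allowed. We require only that the $\star$-commutators decrease like $e^{-Mr}$ at large distance $r$ outside the light-wedge. For every $n$-point function, both theorems then hold exactly as long as all intermediate states have longitudinal mass below $M$. This region is optimal for every $n$. Every state of longitudinal mass below $M$, elementary or composite, has an antiparticle partner. For $M=\infty$ we obtain the full theorems and also exact local commutativity. For light-like noncommutativity we give counterexamples.
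\end{abstract}

\section{Introduction}

In the axiomatic approach to quantum field theory (QFT), the CPT theorem \cite{Jost} and the spin-statistics theorem \cite{LZB} follow from covariance, positivity of the energy and local commutativity (see Ref.~\cite{SW}). Local commutativity is an exact statement about arbitrarily small distances, whereas its two consequences are tested at finite energies. It is therefore natural to ask what remains of them when locality is only approximate.

The question is pressing in noncommutative quantum field theory (NC QFT), where the coordinates obey
\be
[\hat x^\mu,\hat x^\nu]=i\theta^{\mu\nu}
\ee
with a constant real antisymmetric matrix $\theta^{\mu\nu}$. For space-space noncommutativity, \'Alvarez-Gaum\'e and V\'azquez-Mozo \cite{AV} replaced the light-cone by the light-wedge and proved the CPT theorem for ordinary Wightman functions. Guided by twisted Poincar\'e symmetry \cite{CKNT}, Chaichian, Mnatsakanova, Nishijima, Tureanu and Vernov \cite{CMNTV} introduced the functions
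\be\label{Wstar}
W_\star(x_1,\dots,x_n)=\la\Om,\phi(x_1)\star\dots\star\phi(x_n)\Om\ra ,
\ee
where $\Om$ is the vacuum. They proved both theorems for a neutral scalar field with $\theta^{0i}=0$, assuming that the $\star$-commutator vanishes outside the light-wedge. This framework was developed further in Refs.~\cite{MV,CMV}. CPT invariance for general $\theta^{\mu\nu}$ was discussed in Refs.~\cite{CNT,Mah}.

The weakest substitutes for locality known to yield the two theorems come from the theory of analytic functionals. Following L\"ucke \cite{Lucke}, Soloviev \cite{Sol99} proved them for Lorentz covariant fields of any spin under a condition of asymptotic commutativity. Noncommutative versions for scalar fields were given in Refs.~\cite{FP,Sol06}, and a version with a fundamental length in Ref.~\cite{FLR}. Asymptotic commutativity expresses, in terms of analytic test functions, a decrease faster than \emph{every} linear exponential.

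These results do not apply to a commutator with a tail $e^{-Mr}$ of finite rate $M$, a possibility noted in Ref.~\cite{Gr00}. Indeed, both theorems are then false in their usual form. A free field with different particle and antiparticle masses has such a tail, and so has a massive scalar field quantized with anticommutators.

In this paper we shall show that all such violations are confined to masses of at least $M$. Below $M$ the two theorems hold with no correction at all. To our knowledge this is new even for $\theta^{\mu\nu}=0$. The theorems of Ref.~\cite{CMNTV}, in the form ``local commutativity implies CPT invariance of $W_\star$ and normal statistics'', are the special case of one scalar field with $\theta^{0i}=0$ and $M=\infty$. The new element of the proof is an induction which reverses the order of the fields one at a time, so that the threshold $M$ does not deteriorate with the number of fields.

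\section{Axiomatic framework}

\subsection{Symmetry and field operators}

Unless $\theta^{\mu\nu}$ is light-like, there is a frame in which its only independent entries are $\theta^{01}$ and $\theta^{23}$. We use this frame and allow any values of these entries, including zero. The light-like case is treated in Section~\ref{light}. We call $x_\parallel=(x^0,x^1)$ longitudinal and $x_\perp=(x^2,x^3)$ transverse. The longitudinal boosts $\Lambda_t$ and the transverse rotations $R_\omega$ preserve $\theta^{\mu\nu}$.

As in Ref.~\cite{CMNTV}, the fields form finite-dimensional multiplets of $SL(2,\mathbb C)$, but only translations, $\Lambda_t$ and $R_\omega$ need be implemented on the Hilbert space $\cH$. They act by a continuous unitary representation $U$ which fixes the unit vector $\Om$. We choose components $\phi_\alpha$ for which
\begin{align}
U(a)\phi_\alpha(x)U(a)^{-1}&=\phi_\alpha(x+a),\qquad U(a)=e^{iP\cdot a},\nonumber\\
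U(t,\omega)\phi_\alpha(x)U(t,\omega)^{-1}&=e^{-\lambda_\alpha t-is_\alpha\omega}\,\phi_\alpha(\Lambda_tR_\omega x).\label{cov}
\end{align}
In the representation $(j_1,j_2)$ the weights are $\lambda=m_1+m_2$ and $s=m_1-m_2$, with $m_i=-j_i,\dots,j_i$. We use only that $2s_\alpha$ and $\lambda_\alpha+s_\alpha$ are integers. The adjoint $\phi_{\bar\alpha}=\phi_\alpha^*$ is included among the components and has weights $(\lambda_\alpha,-s_\alpha)$.

Each component is declared to be of Bose type ($\sigma_\alpha=0$) or of Fermi type ($\sigma_\alpha=1$), with $\sigma_{\bar\alpha}=\sigma_\alpha$. No relation to the spin is assumed. We put
\be\label{signs}
\eta_\alpha=(-1)^{\lambda_\alpha+s_\alpha},\qquad
\epsilon_\alpha=(-1)^{\sigma_\alpha+2s_\alpha},
\ee
so that $\eta_{\bar\alpha}=(-1)^{2s_\alpha}\eta_\alpha$. A component has the \emph{wrong statistics} if $\epsilon_\alpha=-1$.

\subsection{Space of test functions and spectral condition}

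For a compact set $Q$, consider the Schwartz functions on $\R^{4n}$ whose Fourier transforms vanish unless $(p_{1\perp},\dots,p_{n\perp})\in Q$. Let $\cT_n$ be the union of these spaces. Continuity on $\cT_n$ means continuity on each of them. Fields defined on $\cT_1$ are tempered in the longitudinal variables and may grow arbitrarily in the transverse momenta. Fields with the test functions of Ref.~\cite{CMNTV} can be restricted to $\cT_1$.

We call $f\in\cT_1$ \emph{localized} if it vanishes for $x_\parallel$ outside a compact set, and denote the smallest such set by ${\rm supp}_\parallel f$. Tensor products of localized functions span a dense subspace of $\cT_n$.

We make the usual domain assumptions. The vectors $\phi_{\alpha_1}(f_1)\cdots\phi_{\alpha_n}(f_n)\Om$ extend to continuous linear maps $g\mapsto\Psi(g)$ on $\cT_n$, where the indices are regarded as part of $g$. Together with $\Om$ they span a dense domain $\cD$, on which $\phi(f)\Psi(g)=\Psi(f\otimes g)$ and $\phi_\alpha(f)^*=\phi_{\bar\alpha}(\bar f)$. Scalar products are linear in the second argument. The spectral condition is that of Refs.~\cite{AV,CMNTV}:
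\be\label{spec}
{\rm Spec}\,P_\parallel\subset\bar V_+=\{p\in\R^2:\ p^0\ge|p^1|\}.
\ee
We call $(P_\parallel^2)^{1/2}$ the \emph{longitudinal mass}. It never exceeds the energy. Uniqueness of the vacuum is not needed.

\subsection{Noncommutative Wightman functions}\label{warp}

The $\star$-product can be absorbed in the fields. This device is known \cite{FW,Sol08,GL}, and we recall it for completeness.

Let $\cF$ act on $\cT_n$ as multiplication of the Fourier transform by $\exp(-\frac i2\sum_{j<k}p_j\theta p_k)$, where $p\theta q=p_\mu\theta^{\mu\nu}q_\nu$. It is an automorphism of $\cT_n$ and commutes with the symmetries (\ref{cov}). It also commutes with the involution $g^*(x_1,\dots,x_n)=\overline{g(x_n,\dots,x_1)}$, in which the indices are reversed and barred. The meaning of (\ref{Wstar}) is
\be
W_\star(g)=\la\Om,\Psi_\star(g)\ra,\qquad \Psi_\star(g)=\Psi(\cF g).
\ee
If $p$ and $p'$ are the total momenta of $g$ and $g'$, then
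\be\label{cocycle}
\cF(g\otimes g')=e^{-\frac i2p\theta p'}\,(\cF g\otimes\cF g').
\ee
The phase drops out of vacuum expectation values, because $p\theta p'=p\theta(p+p')$ and multiplication by $p+p'$ annihilates them. Hence
$$
\la\Psi_\star(g),\Psi_\star(g')\ra=W_\star(g^*\otimes g').
$$
It follows that
\be
\Phi(f)\Psi_\star(g)=\Psi_\star(f\otimes g)
\ee
defines operators on $\cD$, with $\Phi_\alpha(f)^*=\Phi_{\bar\alpha}(\bar f)$ there. They obey (\ref{cov}) with the same $U$, and $\Phi_\alpha(f)\Om=\phi_\alpha(f)\Om$. The functions $W_\star$ are the vacuum expectation values of ordinary products of the $\Phi_\alpha$. The construction is inverted by $\theta\to-\theta$.

\subsection{Microcausality with exponential tails}

A \emph{monomial} is a word $B=c\,\Phi_{\alpha_1}(f_1)\cdots\Phi_{\alpha_k}(f_k)$ with $c\in\mathbb C$, $k\ge0$ and localized $f_i$. Let $\sigma_B\in\{0,1\}$ be the number of its Fermi factors modulo 2. We write
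\be
B_a=U(a)BU(a)^{-1},\qquad [A,B]=AB-(-1)^{\sigma_A\sigma_B}BA .
\ee
Fix $0<M\le\infty$. Our only locality assumption is the following.

\medskip\noindent
{\bf Exponential locality.} \emph{For all monomials $A,B$, all $X\in\cD$ and all longitudinal vectors $e$ with $e^2=-1$,}
\be\label{EL}
\limsup_{r\to\infty}\ \frac1r\,\log\big|\la X,[A_{re},B]\,\Om\ra\big|\le-M .
\ee

No uniformity in $A$, $B$, $X$ or $e$ is required, and nothing is assumed at finite distances.

Condition (\ref{EL}) follows from a corresponding property of single fields. By the Leibniz rule, $[A_{re},B]$ is a finite sum of products, each containing one bracket of two fields. Suppose that for large $d=\sqrt{-(x-y)_\parallel^2}$ the bracket $[\Phi_\alpha(x),\Phi_\beta(y)]$, inserted in any Wightman function, equals $e^{-Md}$ times a distribution tempered in the longitudinal variables. Since $d=r+O(1)$ on the supports, each term is $O(r^Ne^{-Mr})$ for some $N$.

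The local commutativity condition of Ref.~\cite{CMNTV}, extended to Fermi fields, is
\be\label{LC}
\phi_\alpha(x)\star\phi_\beta(y)=(-1)^{\sigma_\alpha\sigma_\beta}\phi_\beta(y)\star\phi_\alpha(x)
\quad\mbox{for }(x-y)_\parallel^2<0 .
\ee
It is equivalent to $[\Phi_\alpha(x),\Phi_\beta(y)]=0$ in the same region. Indeed, when applied to $\cD$, the two conditions differ by the phase in (\ref{cocycle}). This phase and its inverse are limits, as multipliers, of Schwartz functions of $(p,p')$. Such functions act as superpositions of separate translations of the two tensor factors, and these translations preserve either condition. Thus (\ref{LC}) implies (\ref{EL}) with $M=\infty$.

\section{CPT theorem}

In Jost's proof \cite{Jost,SW}, locality reverses the order of all fields at the Jost points, and analytic continuation extends the resulting equality to all points. Refs.~\cite{AV,CMNTV} do the same in the longitudinal variables. Under (\ref{EL}) the order is reversed only approximately, so there is no equality to continue. We shall instead use the size of the error to locate its support in momentum space.

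\subsection{CPT invariance in terms of the NC Wightman functions}

For fields of arbitrary spin, the CPT invariance condition is \cite{SW}
\be\label{CPT}
W_\star^{\alpha_1\dots\alpha_n}(x_1,\dots,x_n)=
i^F\eta_{\alpha_1}\cdots\eta_{\alpha_n}\,
W_\star^{\alpha_n\dots\alpha_1}(-x_n,\dots,-x_1),
\ee
where $F$ is the number of Fermi fields. Both sides depend only on $\xi_j=x_j-x_{j+1}$. Write them as superpositions of $\exp(-i\sum q_j\cdot\xi_j)$. Then $q_j$ is the momentum of the intermediate states between the fields labelled $j$ and $j+1$. Define
\be
\cO_M=\{(q_1,\dots,q_{n-1}):\ q_{j\parallel}^2<M^2\ \mbox{ for all }j\}.
\ee

\medskip\noindent
{\bf Theorem 1.} \emph{Under the assumptions of Section 2, the Fourier transforms of the two sides of (\ref{CPT}) coincide in $\cO_M$, for every $n$ and all indices.}
\medskip

We shall prove a stronger identity, in which clusters of fields replace single fields. Let $\mathcal R=\{\xi\in\R^2:\xi^1>|\xi^0|\}$. We call a monomial \emph{ordered} if
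\be
{\rm supp}_\parallel f_i-{\rm supp}_\parallel f_{i+1}\subset\mathcal R,\qquad i=1,\dots,k-1 .
\ee
Monomials with $k\le1$ are always ordered. With $f^-(x)=f(-x)$, put
\be
B^-=c\,\eta_{\alpha_1}\Phi_{\alpha_1}(f_1^-)\cdots\eta_{\alpha_k}\Phi_{\alpha_k}(f_k^-),
\qquad B^\Theta=i^{\sigma_B}(B^-)^* .
\ee
If $B$ is ordered, so is $B^\Theta$. For a single field we obtain the usual CPT transform,
\be
\Phi_\alpha(f)^\Theta=i^{\sigma_\alpha}\eta_\alpha\,\Phi_\alpha(f^-)^* .
\ee
From (\ref{signs}), with $s_B=\sum s_{\alpha_i}$,
\be\label{rules}
(B_a)^-=(B^-)_{-a},\quad (B^\Theta)^\Theta=(-1)^{2s_B}B,\quad
(\Phi_\alpha(f)^*)^\Theta=\epsilon_\alpha(\Phi_\alpha(f)^\Theta)^* .
\ee

A \emph{cutoff} is a function $h\in C_0^\infty(\R^2)$ supported in $\{p^2<M^2\}$. We also write $h$ for the operator $h(P_\parallel)$, which maps $\cD$ into itself. The stronger identity states that, for ordered monomials $B_j$ with $\sigma_j=\sigma_{B_j}$ and cutoffs $h_j$,
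\be\label{master}
\la\Om,B_1h_1B_2\cdots h_{n-1}B_n\Om\ra=
(-1)^{\sum_{j<k}\sigma_j\sigma_k}\,
\la\Om,B_n^-h_{n-1}\cdots B_2^-h_1B_1^-\Om\ra .
\ee

\subsection{Jost points and space-like decrease}

The first lemma collects two standard facts.

\medskip\noindent
{\bf Lemma 1.} \emph{(a) If $B$ is ordered, then $\la\Om,B\Om\ra=\la\Om,B^-\Om\ra$. (b) Every $W_\star$ with an odd number of Fermi fields vanishes.}

\medskip\noindent
\emph{Proof.} (a) This is the two-dimensional Bargmann-Hall-Wightman argument \cite{SW,AV}, which uses no locality. Let $\lambda$ and $s$ be the total weights of $B$. A rotation by $2\pi$ shows that the Wightman function vanishes unless $s$, and hence $\lambda$, is an integer.

After smearing in the transverse variables, the Wightman function is a tempered distribution $w$ in the longitudinal differences. By (\ref{spec}) it is the boundary value of a function holomorphic where all $-{\rm Im}\,\xi_j$ lie in the interior of $\bar V_+$. By (\ref{cov}), $w(\Lambda_t\xi)=e^{\lambda t}w(\xi)$ for real $t$. The boost multiplies $\xi^0\pm\xi^1$ by $e^{\pm t}$. Hence, if all $\xi_j\in\mathcal R$, the point $\Lambda_t\xi$ lies in the domain of holomorphy for $-\pi<{\rm Im}\,t<0$. There $e^{-\lambda t}w(\Lambda_t\xi)$ is holomorphic in $t$ and independent of ${\rm Re}\,t$, so it is constant. Its boundary values at $t=0$ and $t=-i\pi$ give $w(\xi)=(-1)^\lambda w(-\xi)$ for $\xi_j\in\mathcal R$.

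A rotation by $\pi$ reverses the transverse variables and contributes $(-1)^s$. The total factor is $(-1)^{\lambda+s}=\prod\eta_{\alpha_i}$.

(b) Let $B$ be any monomial with $\sigma_B=1$. Since $M>0$,
$$
\la\Om,[B^*_{re},B]\Om\ra=\la B\Om,U(-re)B\Om\ra+\la B^*\Om,U(re)B^*\Om\ra\longrightarrow0 .
$$
Let $\Pi$ project on the vectors invariant under all $U(re)$. By the mean ergodic theorem, the average over $r$ tends to $\|\Pi B\Om\|^2+\|\Pi B^*\Om\|^2$. Thus $\Pi B\Om=0$, and so $\la\Om,B\Om\ra=0$. \hfill$\square$

\medskip
The second lemma is a converse to the familiar fact that a mass gap causes exponential decrease in space-like directions. No positivity or boost invariance of the measure is assumed.

\medskip\noindent
{\bf Lemma 2.} \emph{Let $\rho$ be a finite complex measure on $\bar V_+$ and $H(a)=\int e^{-ip\cdot a}d\rho(p)$. Suppose that
$$
\limsup_{r\to\infty}r^{-1}\log|H(b+re)|\le-M
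$$
for all $b,e\in\R^2$ with $e^2=-1$. Then $\rho$ vanishes on $\{p^2<M^2\}$.}

\medskip\noindent
\emph{Proof.} Let $u$ be a future-directed unit time-like vector, and $v$ a unit space-like vector orthogonal to it. Put $e(t)=v\cosh t+u\sinh t$. For real $t$ and $0\le\beta\le\pi$,
$$
{\rm Im}\,e(t-i\beta)=-\sin\beta\,(u\cosh t+v\sinh t)\in-\bar V_+ .
$$
Therefore $H(b+re(t))$ is holomorphic in the strip $-\pi<{\rm Im}\,t<0$. It is continuous on the closed strip and bounded there by the total variation $\|\rho\|$. Moreover $e(t-i\pi)=-e(t)$ and $e(-i\pi/2)=-iu$. The logarithm of the modulus of a bounded holomorphic function is majorized by the Poisson integral of its boundary values, so
\be\label{Poisson}
\log|H(b-iru)|\le\int_{-\infty}^\infty
\frac{\log|H(b+re(t))|+\log|H(b-re(t))|}{2\pi\cosh t}\,dt .
\ee
Divide by $r$. The logarithms are bounded above, so Fatou's lemma applies to the upper limit. Since $\int dt/\cosh t=\pi$,
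\be\label{Laplace}
\limsup_{r\to\infty}r^{-1}\log|H(b-iru)|\le-M .
\ee

Fix $0<m<M$ and consider, for ${\rm Re}\,z\ge0$,
$$
G(z)=e^{mz}H(b-izu)=\int e^{z(m-p\cdot u)}e^{-ip\cdot b}\,d\rho(p).
$$
This function is of exponential type and is bounded on the imaginary axis. By (\ref{Laplace}) it is bounded on the positive real axis. The Phragm\'en-Lindel\"of theorem, applied to the two quadrants, shows that it is bounded for ${\rm Re}\,z\ge0$.

The contribution of $p\cdot u\ge m$ to $G$ is also bounded there. Hence so is the contribution $G_1$ of $p\cdot u<m$. But $G_1$ is entire, is bounded for ${\rm Re}\,z\le0$, and tends to zero as $z\to-\infty$. By Liouville's theorem $G_1=0$. At $z=0$ this gives
$$
\int_{p\cdot u<m}e^{-ip\cdot b}\,d\rho(p)=0\qquad\mbox{for all }b,
$$
so $\rho$ vanishes on $\{p\cdot u<m\}$. As $u$ and $m$ vary, these open sets cover $\bar V_+\cap\{p^2<M^2\}$. \hfill$\square$

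\subsection{Proof of the CPT theorem}

Let $X,Y\in\cD$ and let $\kappa$ be an integer. We say that the pair $(X,Y)$ is \emph{matched with parity} $\kappa$ if
\be\label{match}
\la\Om,LX\ra=(-1)^{\kappa\sigma_L}\la Y,L^-\Om\ra
\qquad\mbox{for every ordered monomial }L .
\ee
By Lemma 1(a), $(\Om,\Om)$ is matched with parity $0$. The central step is the following.

\medskip\noindent
{\bf Lemma 3.} \emph{Let $(X,Y)$ be matched with parity $\kappa$, let $B$ be ordered and let $h$ be a cutoff. Then
\be\label{step}
X'=hBX,\qquad Y'=(-1)^{\kappa\sigma_B}\,\bar h\,(B^-)^*Y
\ee
are matched with parity $\kappa+\sigma_B$.}

\medskip\noindent
\emph{Proof.} Fix an ordered $L$ and put $\gamma=(-1)^{\kappa(\sigma_L+\sigma_B)+\sigma_L\sigma_B}$. For longitudinal $a$ define
\begin{align}
H(a)&=\la\Om,L_aBX\ra-\gamma\,\la Y,B^-(L^-)_{-a}\Om\ra\label{H}\\
&=\la L^*\Om,U(-a)BX\ra-\gamma\,\la(B^-)^*Y,U(-a)L^-\Om\ra .\nonumber
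\end{align}
Both terms are matrix elements of the same operator $U(-a)$. By (\ref{spec}), $H(a)=\int e^{-ip\cdot a}d\rho(p)$ with a finite complex measure $\rho$ on $\bar V_+$.

Let $a=b+re$ with $e^2=-1$. If $e\in\mathcal R$, then $L_aB$ is ordered for large $r$. Applying (\ref{match}) to it transforms the first term of (\ref{H}) and gives
\be\label{right}
H(a)=(-1)^{\kappa(\sigma_L+\sigma_B)}\la Y,[(L^-)_{-a},B^-]\,\Om\ra .
\ee
If $e\in-\mathcal R$, then $BL_a$ is ordered for large $r$. Applying (\ref{match}) to it transforms the second term of (\ref{H}) and gives
\be\label{left}
H(a)=\la\Om,[L_a,B]X\ra,\qquad\mbox{so}\qquad
|H(a)|=|\la X,[L_a^*,B^*]\,\Om\ra| .
\ee
The fixed translation $b$ can be absorbed in $L$. Thus (\ref{EL}) applies to both (\ref{right}) and (\ref{left}), and $H$ satisfies the hypothesis of Lemma 2. Consequently $\int h\,d\rho=0$, that is,
$$
\la\Om,LhBX\ra=\gamma\,\la\bar h(B^-)^*Y,L^-\Om\ra .
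$$
This is (\ref{match}) for $(X',Y')$ with parity $\kappa+\sigma_B$. \hfill$\square$

\medskip
Start from $(\Om,\Om)$ and apply Lemma 3 successively with $(B_n,h_{n-1}),\dots,(B_2,h_1)$. We obtain the pair
\begin{align*}
X&=h_1B_2\cdots h_{n-1}B_n\Om,\\
Y&=(-1)^{\sum_{2\le j<k}\sigma_j\sigma_k}\,\bar h_1(B_2^-)^*\cdots\bar h_{n-1}(B_n^-)^*\Om,
\end{align*}
matched with parity $\sigma_2+\dots+\sigma_n$. Eq.~(\ref{match}) with $L=B_1$ is exactly (\ref{master}).

Let $F=\sum\sigma_j$. If $F$ is odd, both sides of (\ref{master}) vanish by Lemma 1(b), since the cutoffs only modify the test function. If $F$ is even, the sign in (\ref{master}) is $(-1)^{F(F-1)/2}=i^F$. Now take each $B_j$ to be a single field. On either side of (\ref{master}), the cutoff $h_j$ multiplies the Fourier transform by $h_j(q_{j\parallel})$. Hence the Fourier transform of the difference of the two sides of (\ref{CPT}) is annihilated by every product $\prod h_j(q_{j\parallel})$. This proves Theorem 1. \hfill$\square$

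\medskip
By taking adjoints on its right-hand side, we can also write (\ref{master}) as
\be\label{conj}
\la\Om,B_1h_1B_2\cdots h_{n-1}B_n\Om\ra=
\overline{\la\Om,B_1^\Theta\bar h_1B_2^\Theta\cdots\bar h_{n-1}B_n^\Theta\Om\ra}.
\ee

\subsection{CPT operator and antiparticles}\label{operator}

Let $E$ be the spectral projection for $P_\parallel^2<M^2$, and $\cH_M=E\cH$. Theorem 1 alone need not control all of $\cH_M$, because a light bound state of heavy constituents may be reachable from the vacuum only through heavy intermediate states. Eq.~(\ref{conj}) covers such states, since no cutoffs appear inside the clusters.

By an internal symmetry we mean a unitary operator which fixes $\Om$, commutes with $U$, and mixes components of equal $\lambda,s,\sigma$ by constant finite matrices. For statements about all matrix elements of the fields in $\cH_M$ we shall use the condition
\be\label{bounded}
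h\,\Phi_\alpha(f)\,h'\ \mbox{ is bounded for all }\alpha,\mbox{ localized }f\mbox{ and cutoffs }h,h'.
\ee
It follows from the customary energy bounds $\|\Phi_\alpha(f)(1+P^0)^{-N}\|<\infty$.

\medskip\noindent
{\bf Theorem 2.} \emph{Under the assumptions of Section 2 there is an antiunitary operator $\Theta$ on $\cH_M$ which commutes with all $U(t,\omega)$ and all internal symmetries, and satisfies
\be\label{Theta}
\Theta\Om=\Om,\qquad \Theta U(a)\Theta^{-1}=U(-a)\quad(a\in\R^4),\qquad \Theta^2=U(0,2\pi).
\ee
If (\ref{bounded}) holds as well, then on $\cH_M$}
\be\label{Thetafield}
\Theta\,h\,\Phi_\alpha(f)\,h'\,\Theta^{-1}=\bar h\,\Phi_\alpha(f)^\Theta\,\bar h' .
\ee

Being antiunitary, $\Theta$ preserves the four-momentum and reverses the generators of internal symmetries. Every particle in $\cH_M$ therefore has an antiparticle with the same dispersion law and opposite charges. This conclusion does not need (\ref{bounded}).

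\medskip\noindent
\emph{Proof.} We use a polar decomposition, an idea taken from the modular approach to CPT \cite{BW}. For ordered $B_i,A_i$ and cutoffs $h_i,g_i$, with $k,l\ge1$, consider
\begin{align*}
X&=h_1B_1\cdots h_kB_k\Om,& T_0X&=\bar h_1B_1^\Theta\cdots\bar h_kB_k^\Theta\Om,\\
Y&=g_1A_1^*\cdots g_lA_l^*\Om,& S_0Y&=\bar g_1(A_1^\Theta)^*\cdots\bar g_l(A_l^\Theta)^*\Om .
\end{align*}
For the moment, $T_0$ and $S_0$ are antilinear maps on formal sums of such expressions. Eq.~(\ref{conj}) says that
\be\label{pair}
\la Y,X\ra=\la T_0X,S_0Y\ra .
\ee

Each of the four families of vectors spans a dense subspace of $\cH_M$. This is the Reeh-Schlieder argument \cite{SW}. If $X_0$ is orthogonal to $B\Om$ for all ordered $B$, then for localized $f_i$ the function
$$
\la X_0,\Phi_{\alpha_1}(f_1)_{a_1}\cdots\Phi_{\alpha_k}(f_k)_{a_k}\Om\ra
$$
vanishes on an open set of longitudinal $a_i$. By (\ref{spec}) it is the boundary value of a function holomorphic in a tube, so it vanishes identically, and $X_0=0$. The same holds for the vectors $A^*\Om$. The ranges of the cutoffs span a dense subspace of $\cH_M$, and $B\mapsto B^\Theta$ is a bijection of the ordered monomials. This gives the four density statements.

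They imply, through (\ref{pair}), that $T_0$ is a well-defined closable operator: if $X_n\to0$ and $T_0X_n$ converges, the limit is orthogonal to all $S_0Y$. The closure $T$ still obeys (\ref{pair}), so it is injective, and it has dense range. Hence
\be
T=\Theta Z,\qquad Z=(T^*T)^{1/2},
\ee
with $\Theta$ antiunitary on $\cH_M$ and $Z$ positive, self-adjoint and injective.

By (\ref{cov}) and the definition of $B^\Theta$, the operator $T$ commutes with $U(t,\omega)$ and with internal symmetries, and $TU(a)=U(-a)T$. Uniqueness of the polar decomposition transfers these relations to $\Theta$. By (\ref{rules}), $T^{-1}=TU(0,2\pi)$, and the antiunitary parts of the two sides give $\Theta^{-1}=\Theta U(0,2\pi)$. Finally $T\Om=\Om$, and (\ref{pair}) with $Y=\Om$ gives $T^*\Om=\Om$. This proves (\ref{Theta}).

Now assume (\ref{bounded}). Put $K=h\Phi_\alpha(f)h'$ and $K^\Theta=\bar h\Phi_\alpha(f)^\Theta\bar h'$. Both $K$ and $K^*$ preserve the domain of $T_0$. Using (\ref{rules}) and passing to the closure, we find
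$$
TK\supset K^\Theta T,\qquad TK^*\supset\epsilon_\alpha(K^\Theta)^*T .
$$
The second relation implies $T^*K^\Theta\supset\epsilon_\alpha KT^*$. Together they give
\be
KZ^2\subset\epsilon_\alpha Z^2K .
\ee
Thus $K$ intertwines the resolvents, and hence the spectral projections, of $Z^2$ and $\epsilon_\alpha Z^2$.

If $\epsilon_\alpha=1$, then $K$ commutes with $Z$. So $\Theta KZ=K^\Theta\Theta Z$ on the domain of $Z$, and (\ref{Thetafield}) follows because $Z$ has dense range. If $\epsilon_\alpha=-1$, the spectral projection for $(0,\infty)$ is $1$ for $Z^2$ and $0$ for $-Z^2$. Therefore
\be\label{Kzero}
h\,\Phi_\alpha(f)\,h'=0\qquad\mbox{if }\epsilon_\alpha=-1 .
\ee
Since $\epsilon_{\bar\alpha}=\epsilon_\alpha$, both sides of (\ref{Thetafield}) vanish in this case. \hfill$\square$

\subsection{The case $M=\infty$}

{\bf Corollary.} \emph{If (\ref{EL}) holds with $M=\infty$, then (\ref{CPT}) holds everywhere and is implemented by an antiunitary operator on $\cH$. Moreover, the local commutativity condition (\ref{LC}) holds exactly.}

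\medskip\noindent
\emph{Proof.} In (\ref{conj}) take $h_j(p)=h(p/N)$, with $h=1$ near the origin, and let $N\to\infty$. The cutoffs disappear. For single fields $\Phi_j$ the result is (\ref{CPT}). Components with $\epsilon_\alpha=-1$ vanish, as shown in Section~\ref{spin} independently of this corollary. By (\ref{rules}), the map $\Phi_1\cdots\Phi_n\Om\mapsto\Phi_1^\Theta\cdots\Phi_n^\Theta\Om$ then extends to an antiunitary operator.

Next let an ordered product $\Phi_1\Phi_2$ stand inside an arbitrary product of fields. We can apply (\ref{conj}) by treating it either as two monomials or as one. Since
$$
(\Phi_1\Phi_2)^\Theta=(-1)^{\sigma_1\sigma_2}\Phi_2^\Theta\Phi_1^\Theta,
$$
comparison of the two results gives $[\Phi_1^\Theta,\Phi_2^\Theta]=0$ on $\cD$. Every ordered product of two fields has the form $\Phi_2^\Theta\Phi_1^\Theta$. A partition of unity in the longitudinal variables now gives (\ref{LC}). \hfill$\square$

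\medskip
It suffices here to assume (\ref{EL}) with $M=\infty$ for the directions $\pm e$, with $e$ in a fixed set of rapidities of positive measure. Indeed, the remaining directions make a nonpositive contribution to the upper limit obtained from (\ref{Poisson}), and Lemma 1(b) uses only one direction.

The last statement of the corollary is a light-wedge counterpart of the theorem of Borchers and Pohlmeyer \cite{BP}, who derived locality in relativistic QFT from a faster than exponential decrease of the commutator. In NC QFT it was obtained in Ref.~\cite{MV} for commutators which vanish beyond a finite distance.

\section{Spin-statistics theorem}\label{spin}

The usual proof \cite{LZB,SW}, followed in Ref.~\cite{CMNTV} for a scalar field, has two steps. Positivity shows that a field with the wrong statistics annihilates the vacuum, and exact locality then shows that the field is zero. The second step is not available under (\ref{EL}). We replace it by applying positivity to products of any length.

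\medskip\noindent
{\bf Theorem 3.} \emph{Under the assumptions of Section 2, let $\phi_\alpha$ have the wrong statistics.}
\begin{itemize}
\item[(a)] \emph{The Fourier transform of every $W_\star$ containing $\phi_\alpha$ vanishes in $\cO_M$. In particular, $E\phi_\alpha(f)\Om=0$.}
\item[(b)] \emph{If (\ref{bounded}) holds, then $h\Phi_\alpha(f)h'=0$ for all cutoffs $h,h'$.}
\item[(c)] \emph{If $M=\infty$, then $\phi_\alpha=0$.}
\end{itemize}

\noindent
\emph{Proof.} For single fields $\Phi_j=\Phi_{\alpha_j}(f_j)$ put
$$
X=h_1\Phi_1\cdots h_k\Phi_k\Om,\qquad
X^\Theta=\bar h_1\Phi_1^\Theta\cdots\bar h_k\Phi_k^\Theta\Om .
$$
Apply (\ref{conj}) to $\|X\|^2$, regarded as a vacuum expectation value of $2k$ single fields. By the last relation in (\ref{rules}),
\be
\|X\|^2=\epsilon_{\alpha_1}\cdots\epsilon_{\alpha_k}\,\|X^\Theta\|^2 .
\ee
Hence $X=0$ whenever exactly one of the fields has the wrong statistics.

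Now suppose that $\la\Om,\Phi_1h_1\cdots h_{n-1}\Phi_n\Om\ra$ contains at least one such field, and let $\Phi_j$ be the rightmost. A cutoff $h_0$ with $h_0(0)=1$ may be inserted before $\Phi_1$. Then $h_{j-1}\Phi_j\cdots h_{n-1}\Phi_n\Om=0$, so the expectation value vanishes. This proves (a).

Statement (b) is (\ref{Kzero}). For $M=\infty$, (a) says that all $W_\star$ containing $\phi_\alpha$ vanish. Since $\cF$ is invertible, so do all ordinary Wightman functions containing $\phi_\alpha$, and (c) follows. \hfill$\square$

\section{Optimality of the results}

In the examples below we specify the fields $\Phi$. The corresponding $\phi$ are obtained from Section~\ref{warp} with $\theta\to-\theta$. We write $\Delta_+(\xi;m)$ for the two-point function of a free scalar field of mass $m$.

\subsection{The region $\cO_M$}

Let $M<\infty$ and $n\ge2$. Take any future-directed time-like longitudinal vectors $q_1,\dots,q_{n-1}$ with $q_j^2\ge M^2$ for at least one $j$. We construct theories obeying all assumptions of Section 2 in which the conclusions of Theorems 1 and 3(a) fail in every neighbourhood of this point.

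Put $m_i=\sqrt{q_i^2}$. Let $m_i'=m_i$ for $i\ne j$, and choose $m_j'>m_j$. Let $\chi_1,\dots,\chi_{n-1}$ be independent free complex Bose fields with particle masses $m_i$ and antiparticle masses $m_i'$:
$$
\la\Om,\chi_i(x)\chi_i^*(y)\Om\ra=\Delta_+(x-y;m_i),\quad
\la\Om,\chi_i^*(x)\chi_i(y)\Om\ra=\Delta_+(x-y;m_i').
$$
Only $\chi_j$ is nonlocal; fields of this kind were examined in Ref.~\cite{Gr02}. As the fields of the theory take
$$
\Phi_1=\chi_1,\qquad\Phi_i=\chi_{i-1}^*\chi_i\quad(1<i<n),\qquad\Phi_n=\chi_{n-1}^*,
$$
and their adjoints.

At space-like separation, each nonzero bracket of these fields is $\pm c(\pm(x-y))$ times a product of local free fields, where
$$
c(\xi)=\Delta_+(\xi;m_j)-\Delta_+(-\xi;m_j').
$$
For $d=\sqrt{-\xi_\parallel^2}\ge1$, the function $c$ and its derivatives are bounded by polynomials times $e^{-m_jd}$. Since $m_j\ge M$, condition (\ref{EL}) holds. The two sides of (\ref{CPT}) for $\Phi_1,\dots,\Phi_n$ are
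\be\label{example}
\prod_i\Delta_+(\xi_i;m_i)\qquad\mbox{and}\qquad\prod_i\Delta_+(\xi_i;m_i').
\ee
The point $(q_1,\dots,q_{n-1})$ lies in the support of the Fourier transform of the first, but not of the second. Thus CPT invariance fails there.

Next take $m_j'=m_j$ and quantize $\chi_j$ with anticommutators. Then $c(\xi)=\Delta_+(\xi;m_j)+\Delta_+(-\xi;m_j)$, and (\ref{EL}) holds as before. The scalar fields $\Phi_j$ and $\Phi_{j+1}$ have the wrong statistics, and the $n$-point function is again the first product in (\ref{example}).

So, for every $n$, none of the inequalities defining $\cO_M$ can be relaxed. The first example with $n=2$ and $m_1=M$ shows in addition that $M$ cannot be replaced by a larger number in Theorem 2.

\subsection{Light-like noncommutativity}\label{light}

The remaining matrices have the form $\theta^{\mu\nu}=k^\mu v^\nu-k^\nu v^\mu$, with $k$ future-directed and light-like, $v$ space-like and $k\cdot v=0$. Their connected stability group consists of null rotations, which fix $k$. It is remarked in Ref.~\cite{CMNTV} that the two theorems extend to this case. We show that they do not follow from covariance under the stability group, even with the light-cone forms of locality and of the spectral condition.

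Let $\chi$ be an ordinary free complex scalar field, and put $\Phi=(1+ik\cdot\partial)\chi$. This field is local and is a scalar under the stability group. Its two nonzero two-point functions have the weights $(1+k\cdot p)^2$ and $(1-k\cdot p)^2$ on the mass shell. Condition (\ref{CPT}) would require them to be equal.

Next let $\Phi$ be the Hermitian free Fermi field with two-point function $ik\cdot\partial\Delta_+(\xi;m)$. It exists because $k\cdot p\ge0$ on the mass shell, and it is a scalar under the stability group. Its anticommutator,
$$
ik\cdot\partial\,[\Delta_+(\xi;m)-\Delta_+(-\xi;m)],
$$
vanishes at space-like separation, although $\Phi\ne0$. The exclusion of light-like $\theta^{\mu\nu}$ in Section 2 is therefore necessary.

\section{Discussion and conclusions}

We have shown that the rate $M$ at which the $\star$-commutators decrease is a sharp threshold for the CPT and spin-statistics theorems. Below it they hold exactly, for any spin, any number of fields and any $\theta^{\mu\nu}$ which is not light-like. At the threshold and above, both can fail. Conversely, a violation of either theorem among states of longitudinal mass at most $m$ forces some commutator to have an exponential rate of decrease of at most $m$.

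Setting $\theta^{\mu\nu}=0$ in the $\star$-product gives the same statements for the ordinary Wightman functions of Ref.~\cite{AV}, and for Lorentz invariant nonlocal theories which obey (\ref{EL}). Such theories can violate CPT, as Section 5.1 shows (for Lagrangian models of Lorentz invariant CPT violation, see Ref.~\cite{CDNT}). By Theorem 1, the violation is absent whenever there is a frame in which all intermediate energies are below $M$.

The scope of the results is limited in three ways. First, as in Ref.~\cite{CMNTV}, the fields are tempered in the longitudinal variables. Refs.~\cite{Sol99,Sol06} admit more singular fields, at an infinite rate of decrease, and those cases are not contained in ours. Second, the standard CPT transformation law is obtained for the fields $\Phi_\alpha$ which generate $W_\star$. It should not be read as the same law for $\phi_\alpha$, because an antiunitary operator reverses the sign of $\theta^{\mu\nu}$ in the $\star$-product \cite{GL}. Third, exponential locality is an assumption, which we have verified only for free fields and their products.

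It remains to be seen which interacting models satisfy (\ref{EL}), whether condition (\ref{bounded}) can be removed, and how the threshold appears in scattering amplitudes.

\end{document}
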